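\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\C}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tr}{Tr}

\title[Well-posedness of the ballistic dual problem]{Well-posedness of the ballistic dual problem for conservative equations with quadratic nonlinearities}
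\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brenier's duality scheme replaces the Cauchy problem on $[0,T]$ for a formally conservative quadratic equation by a concave maximization problem. Vorotnikov solved the latter for $L^2$ data under a trace condition, and proved uniqueness when the optimal value is the largest possible. We show that, with neither restriction, the scheme is well posed once its solution is read at the final time. For every $L^2$ datum $v_0$ and every $T$, the closure of the dual problem has a maximizer, and all maximizers have the same terminal velocity $S_Tv_0$. The map $S_T$ is H\"older continuous of order $1/4$ on bounded subsets of $L^2$, with a constant independent of $T$ and of the equation. The curve $T\mapsto S_Tv_0$ is strongly continuous, starts at $v_0$ and has non-increasing energy. Iterating with a vanishing step produces dissipative solutions in the sense of Lions. Examples show that the exponent $1/4$ is optimal in this class of problems and that the maximizer itself need not be unique, even under the trace condition.
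\end{abstract}
\maketitle

\textbf{MSC [2020] 35D99, 35Q31, 35Q35, 49N15, 49Q22}

\section{Introduction}

Conservative evolution equations such as the incompressible Euler system are ill posed in the class of weak solutions. Brenier \cite{CMP18} proposed to minimize the time integral of the energy over all weak solutions and to pass to the dual problem. That problem is concave and resembles the dynamical formulation of optimal transport \cite{BB00}. Vorotnikov \cite{V22} extended the scheme to the abstract Euler equation
\be\label{e:euler}
\p_t v=PL(v\otimes v),\qquad v(t)\in H:=P(X^n),\qquad v(0)=v_0\in H .
\ee
Here $X=L^2(\Omega)$ for a separable probability space $\Omega$, $P$ is an orthogonal projector in $X^n$, and $L:D(L)\subset X_s^{n\times n}\to X^n$ is closed and densely defined. The equation is \emph{conservative} if $(L(v\otimes v),v)=0$ for smooth $v\in H$.

The dual unknown is a path $a:[0,T]\to H$ with $a(T)=0$ and $I+2L^*a\ge0$. A maximizer determines the \emph{generalized solution}
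\be\label{e:gen}
v(t):=\frac{a(t)}{T-t},\qquad 0\le t<T .
\ee
The main existence result of \cite{V22}, Theorem 4.3 there, provides a maximizer for each $v_0\in H$ under the \emph{trace condition}: for $\zeta\in H\cap D(L^*)$, the bound $L^*\zeta\ge-kI$ implies $L^*\zeta\le C(k)I$. This condition fails for the Burgers and template matching equations. For those, \cite[Theorem 4.6]{V22} treats continuous data and yields only measures. In the conservative case, if a maximizer with bounded $L^*a$ exists, the optimal value $\J(v_0,T)$ is at most $TK_0$, where $K_0=\frac12\|v_0\|^2$. Such a maximizer is unique if $\J(v_0,T)=TK_0$ \cite[Theorem 5.1, Corollary 5.3]{V22}. When $\J(v_0,T)<TK_0$, uniqueness is left open there, and \eqref{e:gen} may violate the initial condition.

Later work has extended the scheme in several directions. Time-dependent weights \cite{V25,V26} or base states \cite{ASZ24,AV25} give consistency on long intervals. Dispersive equations, compressible fluids and the Nash system are treated in \cite{V25}, \cite{V26} and \cite{AV25}, and a discretization is analysed in \cite{MS25}. The general existence theorems in this literature still assume a condition of trace type, or else work with continuous data and measures. We know of no general result on uniqueness in the regime $\J<TK_0$, or on continuous dependence on the datum.

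The goal of this paper is to prove existence, uniqueness and continuous dependence \textbf{for all $L^2$ data and all $T$, using conservativity alone}. We first show that the closure of the dual problem has a maximizer, which is a $\frac12$-H\"older path in $H$ (\textbf{Theorem \ref{t:ex}}). Under the trace condition, taking the closure changes nothing. Our main result (\textbf{Theorem \ref{t:main}}) states that the limit
$$S_Tv_0:=\lim_{t\uparrow T}v(t)$$
exists in $H$, does not depend on the maximizer, and satisfies
\be\label{e:holder}
\|S_Tv_0-S_T\tilde v_0\|^4\le 64R^3\|v_0-\tilde v_0\|\qquad\text{whenever }\|v_0\|,\|\tilde v_0\|\le R .
\ee
Unlike \eqref{e:gen}, the curve $t\mapsto S_tv_0$ always attains the initial datum. Its energy does not increase, and
$$\J(v_0,T)=\frac12\int_0^T\|S_tv_0\|^2\,dt .$$
We also prove that \eqref{e:gen} attains the initial datum exactly when $\J=TK_0$ (\textbf{Corollary \ref{c:levels}}). Restarting the scheme with a vanishing step leads to the dissipative solutions of Lions \cite{Li96} (\textbf{Theorem \ref{t:diss}}), a link that was asked for in the introduction of \cite{V22}.

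One would like to have uniqueness of the whole maximizer, and a better exponent in \eqref{e:holder}. \textbf{Both statements are false} at this level of generality, even under the trace condition (\textbf{Theorem \ref{t:sharp}}). Our counterexamples have singular coefficients, so they do not settle these two questions for a particular system such as the incompressible Euler equations. We also do not claim that $t\mapsto S_tv_0$ is a weak solution.

The idea of looking at the final time comes from Brenier's analysis of the Burgers equation \cite[Section 4]{CMP18}. There the dual problem returns a shock-free solution that agrees with the entropy solution at $t=T$, though in general not earlier. The cancellation $(L^*a,a\otimes a)=0$ was used in \cite[Theorem 5.1]{V22} to bound $\J$; here it serves to compare a transport distance with the norm of $H$. Our uniqueness argument adapts the familiar principle that a concave function is differentiable where it is touched from below by a smooth one, cf. \cite{CS04}. Estimate \eqref{e:holder} is analogous to the stability estimates for Brenier maps, among which the exponent $1/4$ also occurs; see \cite{DM23,Ru26} and the references there. None of those results is used below.

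\subsection*{Plan of the paper}
Section \ref{s:geo} recasts the dual problem as a geodesic problem and describes its closure. Section \ref{s:ex} proves existence. Section \ref{s:un} contains the main theorem. Section \ref{s:diss} deals with strong and dissipative solutions, Section \ref{s:sharp} with counterexamples, and Section \ref{s:app} with particular equations.

\subsection*{Basic notation and conventions}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $X^n$. The parentheses also denote the pairing of bounded and integrable matrix fields. Matrix inequalities are understood almost everywhere, and $A.z$ is the action of a matrix field on a vector field. Set
$$\D:=\{\zeta\in H\cap D(L^*):\ L^*\zeta\in L^\infty\}.$$
The following is our only hypothesis, and it is in force throughout.

\begin{assumption}[Conservativity]\label{a:c}
The space $\D$ is dense in $H$, and $(L^*\zeta,\zeta\otimes\zeta)=0$ for all $\zeta\in\D$.
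\end{assumption}

It follows from the conservativity and approximation conditions of \cite{V22}; see the proof of Proposition 3.4 there. Some hypothesis is necessary, since $\J=+\infty$ can occur for non-conservative equations \cite[Example 3.11]{V22}.

\section{The dual problem and its geometry}\label{s:geo}

For $\zeta\in\D$ and $z\in H$ put
$$G_\zeta z:=z+2P[L^*\zeta.z],\qquad g_\zeta(z):=(G_\zeta z,z),\qquad \C:=\{\zeta\in\D:\ I+2L^*\zeta\ge0\}.$$
The set $\C$ is convex and contains all sufficiently small multiples of each element of $\D$. The form $g_\zeta$ is affine in $\zeta$ and non-negative for $\zeta\in\C$. Assumption \ref{a:c} and its polarization give
\be\label{e:cons}
g_\zeta(\zeta)=\|\zeta\|^2,\qquad g_\zeta(z)=\|z\|^2-4(\zeta,L^*z.z),\qquad \zeta,z\in\D .
\ee

A path $a\in H^1(t_0,t_1;H)$ is called \emph{regular} if it takes values in $\C$ and $\sup_t\|L^*a(t)\|_{L^\infty}<\infty$. Its \emph{action} is
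$$\A(a):=\sup_{z\in L^2(t_0,t_1;H)}\int_{t_0}^{t_1}\Big[(\p_ta,z)-\frac12g_a(z)\Big]dt .$$
The action is convex in $a$ and additive under concatenation. If $\p_ta=-G_az$, then $\A(a)=\frac12\int g_a(z)\,dt$. Replacing $z$ by its multiples in the definition, we obtain
\be\label{e:cs}
\Big|\int(\p_ta,z)\,dt\Big|^2\le2\A(a)\int g_a(z)\,dt .
\ee

The dual problem of \cite[Section 3]{V22} is
\be\label{e:dual0}
\J(v_0,T)=\sup_{E,B}\ \inf_{z}\int_0^T\Big[(z-v_0,E)+\frac12(z\otimes z,I+2B)\Big]dt .
\ee
Here $z,E\in L^2(0,T;X^n)$, and $B$ is a bounded matrix field subject to $B=L^*a$, where $a(t)=\int_T^tPE$. The infimum is $-\infty$ unless $I+2B\ge0$, in which case $a$ is regular. Restricting $z$ to $H$-valued fields shows that the infimum is at most $(v_0,a(0))-\A(a)$.

Conversely, let $a$ be regular with $a(T)=0$ and $\A(a)<\infty$. By the Hahn--Banach theorem, $z\mapsto\int(\p_ta,z)\,dt$ extends to $L^2(0,T;X^n)$ with the bound \eqref{e:cs}, where $g_a(z)$ now means $(z\otimes z,I+2L^*a)$. The extension is represented by some $E$ with $PE=\p_ta$, and for this $E$ the infimum equals $(v_0,a(0))-\A(a)$. Hence
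\be\label{e:dual}
\J(v_0,T)=\sup\{(v_0,a(0))-\A(a):\ a\text{ regular on }[0,T],\ a(T)=0\}.
\ee

For $\zeta,\zeta'\in\C$ let $W^2(\zeta,\zeta')$ be the infimum of $2\A$ over regular paths on $[0,1]$ that join $\zeta$ to $\zeta'$. On an interval of length $\tau$, the infimum of $\A$ is then $W^2/(2\tau)$. The function $W^2$ is symmetric and jointly convex. Concatenation gives
\be\label{e:tri}
\frac{W^2(\zeta,\zeta'')}{\tau+\tau'}\le\frac{W^2(\zeta,\zeta')}{\tau}+\frac{W^2(\zeta',\zeta'')}{\tau'},\qquad\tau,\tau'>0,
\ee
and optimizing in $\tau,\tau'$ yields the triangle inequality for $W$. The next lemma replaces the trace condition.

\begin{lemma}[Comparison with the norm]\label{l:W}
Let $\zeta,\zeta'\in\C$ with $\|\zeta\|,\|\zeta'\|\le R$, and let $0\le\theta<1$. Then
\begin{gather}
\big|\|\zeta\|-\|\zeta'\|\big|\le W(\zeta,\zeta'),\qquad W(0,\theta\zeta)\le\frac{\theta\|\zeta\|}{\sqrt{1-\theta}},\label{e:W1}\\
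\frac{\|\zeta-\zeta'\|^2}{17R}\le W(\zeta,\zeta')\le4\sqrt{R\|\zeta-\zeta'\|}.\label{e:W2}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{e:cs} with $z=a/\sqrt{\|a\|^2+\epsilon^2}$. By \eqref{e:cons}, $g_a(z)\le1$, and $(\p_ta,z)$ is the derivative of $\sqrt{\|a\|^2+\epsilon^2}$. Letting $\epsilon\to0$ gives the first inequality in \eqref{e:W1}.

On $\theta\C$ we have $g\ge(1-\theta)\|\cdot\|^2$. A straight segment therefore gives
$$W(\theta\zeta,\theta\zeta')\le\frac{\theta\|\zeta-\zeta'\|}{\sqrt{1-\theta}},$$
which contains the second inequality in \eqref{e:W1}. Along the path $(1-\epsilon t^2)\zeta$, with $0<\epsilon\le1$, we have $g\ge\epsilon t^2\|\cdot\|^2$. Hence $W(\zeta,(1-\epsilon)\zeta)\le2\sqrt\epsilon\|\zeta\|$. Consequently,
$$W(\zeta,\zeta')\le4R\sqrt\epsilon+\|\zeta-\zeta'\|/\sqrt\epsilon .$$
The choice $\epsilon=\|\zeta-\zeta'\|/(4R)$ gives the upper bound in \eqref{e:W2}. Taking $\epsilon=1$ in the radial estimate shows also that $W(\zeta,\zeta')\le4R$.

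For the lower bound, let $\xi\in\C$ and $c=(\xi+\zeta)/2$. Since $g_\xi\le g_\xi+g_\zeta=2g_c$, identity \eqref{e:cons} gives
$$g_\xi(\xi+\zeta)=4g_\xi(c)\le8\|c\|^2=2\|\xi+\zeta\|^2 .$$
The same holds for $\zeta'$. As $\sqrt{g_\xi}$ is a seminorm,
$$\sqrt{g_\xi(\zeta-\zeta')}\le\sqrt2\,\big(\|\xi+\zeta\|+\|\xi+\zeta'\|\big).$$
Along a minimizing sequence of paths from $\zeta$ to $\zeta'$, \eqref{e:W1} gives $\|a(t)\|\le5R+o(1)$. Now \eqref{e:cs} with $z\equiv\zeta-\zeta'$ yields $\|\zeta-\zeta'\|^2\le12\sqrt2\,R\,W(\zeta,\zeta')$.
\end{proof}

Thus $W$ extends continuously to the closure $\Cb$ of $\C$ in $H$, and $(\Cb,W)$ is the metric completion of $(\C,W)$. Inequalities \eqref{e:tri}--\eqref{e:W2} persist on $\Cb$. Being convex and continuous, $W^2$ is weakly lower semicontinuous on $\Cb\times\Cb$.

\begin{definition}[Maximizers]\label{d:max}
For $a\in C([0,T];\Cb)$ with $a(T)=0$ put
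$$\Ab(a):=\sup_{0=t_0<\dots<t_m=T}\ \sum_{i=1}^m\frac{W^2(a(t_{i-1}),a(t_i))}{2(t_i-t_{i-1})}.$$
A \emph{maximizer} is a path of this kind that maximizes $(v_0,a(0))-\Ab(a)$.
\end{definition}

This is the usual action of a curve in a metric space, cf. \cite{AGS}. It is convex, and lower semicontinuous under weak convergence at every $t$. We now check that Definition \ref{d:max} describes exactly the closure of \eqref{e:dual}.

\begin{proposition}[Relaxation]\label{p:rel}
Consider paths that vanish at $T$. On regular paths, $\Ab=\A$. Every $a$ with $\Ab(a)<\infty$ is a uniform limit of regular paths $a_k$ with $\A(a_k)\to\Ab(a)$. Under the trace condition every such $a$ is regular, so that the maximizers are precisely those of \cite{V22}.
\end{proposition}

\begin{proof}
The inequality $\Ab\le\A$ follows from the definition of $W$. Let $\Ab(a)<\infty$. Take partitions with vanishing mesh, replace the values of $a$ at the nodes by nearby elements of $\C$, keeping $0$ at $T$, and join them by almost optimal regular paths. We obtain $a_k$ with $\limsup\A(a_k)\le\Ab(a)$. By Lemma \ref{l:W} these paths are bounded and equicontinuous, so they converge uniformly to $a$. Lower semicontinuity gives $\A(a_k)\to\Ab(a)$.

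Next, define
\be\label{e:star}
\A^*(a):=\sup_z\Big\{-(a(0),z(0))-\int_0^T\Big[(a,\p_tz-2L^*z.z)+\frac12\|z\|^2\Big]dt\Big\},
\ee
where $z$ runs over finite sums $\sum\chi_i(t)z_i$ with $\chi_i\in C^1$ and $z_i\in\D$. By \eqref{e:cons}, integration by parts and density, $\A^*=\A$ on regular paths. Since $\A^*$ is lower semicontinuous for uniform convergence, $\A^*\le\Ab$ on all paths. Hence $\Ab=\A$ on regular ones.

Under the trace condition, $L^*\C$ is bounded in $L^\infty$. Then $\C$ is closed because $L^*$ is closed, and \eqref{e:cs} with $z=\p_ta_k$ bounds $a_k$ in $H^1(0,T;H)$. Thus $a$ is regular.
\end{proof}

\begin{remark}[Explicit form on the torus]
Suppose that $\Omega=\T^d$, that $P$ commutes with translations, and that $L$ is a differential operator with constant coefficients. Mollification shows that $\Cb$ consists of all $\zeta\in H$ with $I+2L^*\zeta\ge0$ in the sense of distributions. Moreover, $\Ab=\A^*$. Indeed, the spatial mollifications $a_\epsilon$ of $a$ satisfy $\A^*(a_\epsilon)\le\A^*(a)$ by convexity. If this quantity is finite, they are regular, because $L^*a_\epsilon$ is bounded. Therefore $\Ab(a)\le\liminf\A^*(a_\epsilon)\le\A^*(a)$.
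\end{remark}

\section{Existence}\label{s:ex}

\begin{theorem}[Existence without the trace condition]\label{t:ex}
Let $v_0\in H$ and $T>0$. Then $0\le\J(v_0,T)\le TK_0$. Every maximizing sequence for \eqref{e:dual} has a subsequence that converges weakly in $H$, at each $t$, to a maximizer.

If $a$ is any maximizer and $\sigma:=W(a(0),0)/T$ is its \emph{speed}, then
\begin{gather}
\J(v_0,T)=(v_0,a(0))-\tfrac12T\sigma^2,\qquad W(a(s),a(t))=\sigma|t-s|,\label{e:geod}\\
\|v(t)\|\le\sigma,\qquad\|a(t)-a(s)\|^2\le17\,T\sigma^2|t-s|,\label{e:reg}
\end{gather}
where $v$ is given by \eqref{e:gen}.
\end{theorem}

\begin{proof}
The zero path gives $\J\ge0$. For a regular path with $a(T)=0$, \eqref{e:W1} gives $\|a(t)\|^2\le2T\A(a)$. Hence
$$(v_0,a(0))-\A(a)\le\|v_0\|\sqrt{2T\A(a)}-\A(a)\le TK_0 .$$
In particular, a maximizing sequence has bounded action and is uniformly bounded in $H$. It is equicontinuous by \eqref{e:W2}. A subsequence therefore converges weakly at every $t$ to a continuous path $a$ in $\Cb$, and $(v_0,a(0))-\Ab(a)\ge\J$. By Proposition \ref{p:rel} no path has a value larger than $\J$, so $a$ is a maximizer.

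By \eqref{e:dual} and the continuity of $W$,
\be\label{e:static}
\J(v_0,T)=\sup_{\zeta\in\Cb}\Big\{(v_0,\zeta)-\frac{W^2(\zeta,0)}{2T}\Big\}.
\ee
Since $\Ab(a)\ge W^2(a(0),0)/(2T)$, every maximizer satisfies $\Ab(a)=\frac12T\sigma^2$. For a partition with step lengths $\tau_i$ and distances $W_i$ it follows that
$$T\sigma\le\sum W_i\le\Big(T\sum W_i^2/\tau_i\Big)^{1/2}\le T\sigma .$$
Equality in the Cauchy--Schwarz inequality forces $W_i=\sigma\tau_i$. This proves \eqref{e:geod}, and \eqref{e:reg} follows from Lemma \ref{l:W}.
\end{proof}

Example \ref{ex:b} will show that the closure is needed and that the exponent $1/2$ in time is optimal.

\section{Uniqueness, stability and energy levels}\label{s:un}

The idea is to release the terminal condition $a(T)=0$. The optimal value is concave in the endpoint, and its supergradient at $0$ turns out to be the terminal velocity of every maximizer.

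\begin{lemma}[A supporting hyperplane]\label{l:sup}
Fix $v_0\in H$ and write $j(T):=\J(v_0,T)$. The function $j$ is concave and of class $C^1$ on $(0,\infty)$. All maximizers on $[0,T]$ have the same speed $\sigma(T)=\sqrt{2j'(T)}$. For every $T>0$ there is $U\in H$ such that $\|U\|\le\sigma(T)$ and
\be\label{e:sup}
(v_0,\zeta)-\frac{W^2(\zeta,b)}{2T}\le j(T)+(U,b)\qquad\text{for all }\zeta,b\in\Cb .
\ee
\end{lemma}

\begin{proof}
By \eqref{e:static}, $j$ is a finite convex function of $1/T$. It is therefore locally Lipschitz and has one-sided derivatives $j'_\pm$. Let $a$ be a maximizer on $[0,T]$ with speed $\sigma$. Using $\zeta=a(0)$ in \eqref{e:static} for another horizon $T'$, we get $j(T')\ge j(T)+\frac12T\sigma^2(1-T/T')$. Hence
\be\label{e:oneside}
j'_-(T)\le\tfrac12\sigma^2\le j'_+(T).
\ee

Let $\Phi(b)$ be the supremum over $\zeta\in\Cb$ of the left-hand side of \eqref{e:sup}. It is concave on $\Cb$ because $W^2$ is jointly convex, and $\Phi(0)=j(T)$. By \eqref{e:tri},
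$$\Phi(b)\le j(T+\epsilon)+\frac{W^2(0,b)}{2\epsilon},\qquad\epsilon>0 .$$
Apply this to $\theta b$ with $\epsilon=\lambda\theta$, where $0<\theta<1$ and $\lambda>0$. Concavity and \eqref{e:W1} give
$$\Phi(b)-\Phi(0)\le\frac{\Phi(\theta b)-\Phi(0)}\theta\le\frac{j(T+\lambda\theta)-j(T)}\theta+\frac{\|b\|^2}{2\lambda(1-\theta)} .$$
Let $\theta\to0$ and then optimize in $\lambda$. The result is
$$\Phi(b)-\Phi(0)\le\sqrt{2j'_+(T)}\,\|b\| .$$
The Hahn--Banach theorem separates the hypograph of the left-hand side from the epigraph of the right-hand side. Both sides vanish at $0$, so we obtain $U\in H$ satisfying \eqref{e:sup} and $\|U\|^2\le2j'_+(T)$.

Now let $\hat a$ be a maximizer on $[0,T+\epsilon]$, with speed $\hat\sigma$ and generalized solution $\hat v$. Take $\zeta=\hat a(0)$ and $b=\hat a(T)=\epsilon\hat v(T)$ in \eqref{e:sup}. By \eqref{e:geod},
\be\label{e:shift}
j(T+\epsilon)\le j(T)+\epsilon\big[(U,\hat v(T))-\tfrac12\hat\sigma^2\big].
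\ee
Since $\|\hat v(T)\|\le\hat\sigma$, the bracket is at most $\frac12\|U\|^2$. Therefore
\be\label{e:tan}
j(T+\epsilon)\le j(T)+\epsilon j'_+(T)\qquad\text{for all }T,\epsilon>0 .
\ee

This implies concavity. Otherwise, after subtracting an affine function from $j$, we would obtain a Lipschitz function $f$ that vanishes at $T_1<T_2$ and is negative somewhere in between. Then $f(T)<0$ and $f'(T)<0$ at some $T\in(T_1,T_2)$. Inequality \eqref{e:tan} also holds for $f$, and it gives $f(T_2)<0$, a contradiction.

Concavity yields $j'_+\le j'_-$, so equality holds throughout \eqref{e:oneside}. Finally, a differentiable concave function is $C^1$.
\end{proof}

\begin{theorem}[Well-posedness]\label{t:main}
For every $T>0$ there is a map $S_T:H\to H$ with the following properties.
\begin{enumerate}
\item[(i)] \emph{Uniqueness.} Every maximizer for the datum $v_0$ has speed $\|S_Tv_0\|\le\|v_0\|$, and its generalized solution satisfies
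$$\|v(t)-S_Tv_0\|\le\|S_Tv_0\|\sqrt{1-t/T},\qquad0\le t<T .$$
\item[(ii)] \emph{Stability.} For any generalized solutions $v,\tilde v$ on $[0,T)$ with data $v_0,\tilde v_0$,
\be\label{e:stab}
\|S_Tv_0-S_T\tilde v_0\|^4\le16\big(\|v_0\|^2+\|\tilde v_0\|^2\big)\big(v_0-\tilde v_0,\,v(0)-\tilde v(0)\big).
\ee
In particular, \eqref{e:holder} holds.
\item[(iii)] \emph{Energy.} As functions of $T$, $\|S_Tv_0\|$ is non-increasing and $T\|S_Tv_0\|$ is non-decreasing. Moreover, $\J(v_0,T)=\frac12\int_0^T\|S_tv_0\|^2dt$.
\item[(iv)] \emph{Continuity in time.} We have $S_Tv_0\to v_0$ in $H$ as $T\downarrow0$, and
$$\|S_{T'}v_0-S_Tv_0\|\le3\|v_0\|\sqrt{1-T/T'},\qquad0<T<T' .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ and $\sigma$ be as in Lemma \ref{l:sup}. Since $j$ is concave and $0\le j(T)\le TK_0$, we have $j'(T)\le j(T)/T\le K_0$. Thus $\sigma\le\|v_0\|$.

Let $\tilde a$ be any maximizer on $[0,T]$ for a datum $\tilde v_0$, with speed $\tilde\sigma$ and generalized solution $\tilde v$. Put $\theta=1-t/T\in(0,1]$. In \eqref{e:sup} take $\zeta=\tilde a(0)$ and $b=\tilde a(t)=\theta T\tilde v(t)$. By \eqref{e:geod}, $W(\zeta,b)=\tilde\sigma T(1-\theta)$, and we find
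\be\label{e:key}
\theta\,(U,\tilde v(t))\ge\frac{\J(\tilde v_0,T)-\J(v_0,T)}T+(v_0-\tilde v_0,\tilde v(0))+\tilde\sigma^2\theta\Big(1-\frac\theta2\Big).
\ee

(i) For $\tilde v_0=v_0$ this reads $(U,v(t))\ge\sigma^2(1-\theta/2)$. Both vectors have norm at most $\sigma$, so
\be\label{e:conv}
\|U-v(t)\|^2\le\sigma^2\theta .
\ee
Letting $\theta\to0$, we also get $\|U\|=\sigma$. These conclusions hold for every maximizer and every vector $U$ provided by Lemma \ref{l:sup}. Hence $U$ is unique, and we set $S_Tv_0:=U$.

(ii) Put $\tilde U=S_T\tilde v_0$, $\Sigma=\sigma^2+\tilde\sigma^2$ and $\Delta=(v_0-\tilde v_0,v(0)-\tilde v(0))$. Using each maximizer as a competitor for the other datum shows that $\Delta\ge0$. Add \eqref{e:key} to the same inequality with the two data exchanged. The optimal values cancel, leaving
$$(U,\tilde v(t))+(\tilde U,v(t))\ge\Sigma(1-\theta/2)-\Delta/\theta .$$
Consequently,
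$$\|U-\tilde v(t)\|^2+\|\tilde U-v(t)\|^2\le\Sigma\theta+2\Delta/\theta .$$
Estimate $\|U-\tilde U\|^2$ once through $v(t)$ and once through $\tilde v(t)$, and average. With \eqref{e:conv} this gives
\begin{align*}
\|U-\tilde U\|^2&\le\|U-v(t)\|^2+\|v(t)-\tilde U\|^2+\|U-\tilde v(t)\|^2+\|\tilde v(t)-\tilde U\|^2\\
&\le2\Sigma\theta+2\Delta/\theta .
\end{align*}
The last bound is also true for $\theta>1$, since $\|U-\tilde U\|^2\le2\Sigma$. Minimizing over $\theta>0$, we obtain $\|U-\tilde U\|^2\le4\sqrt{\Sigma\Delta}$, and \eqref{e:stab} follows. Since $\|v(0)\|\le\|v_0\|$ and $\|\tilde v(0)\|\le\|\tilde v_0\|$, we get \eqref{e:holder}.

(iii) We know that $j'(T)=\frac12\|S_Tv_0\|^2$ and $j(0+)=0$. Concavity of $j$ in $T$ makes $j'$ non-increasing. Convexity in $1/T$ makes $T^2j'(T)$ non-decreasing.

(iv) Taking $\zeta=b$ in \eqref{e:sup} gives
\be\label{e:weak}
(v_0-S_Tv_0,b)\le TK_0,\qquad b\in\C .
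\ee
For each $z$ in the dense set $\D$, small multiples of $\pm z$ lie in $\C$. Hence $S_Tv_0\rightharpoonup v_0$ as $T\downarrow0$. The convergence is strong because $\|S_Tv_0\|\le\|v_0\|$.

Finally, use \eqref{e:shift} with $T'=T+\epsilon$. By concavity, $j(T')-j(T)\ge\frac12\epsilon\hat\sigma^2$, so $(U,\hat v(T))\ge\hat\sigma^2$. By (iii), $\hat\sigma\ge\sigma T/T'$. Therefore
$$\|U-\hat v(T)\|^2\le\sigma^2-\hat\sigma^2\le2\sigma^2(1-T/T').$$
On the other hand, $\|\hat v(T)-S_{T'}v_0\|^2\le\hat\sigma^2(1-T/T')$ by (i). It remains to note that $1+\sqrt2<3$.
\end{proof}

From now on, $S_0$ is the identity.

\begin{corollary}[The initial condition]\label{c:levels}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\J(v_0,T)=TK_0$;
\item[(b)] $\|S_Tv_0\|=\|v_0\|$;
\item[(c)] some generalized solution on $[0,T)$ satisfies $v(0)=v_0$.
\end{enumerate}
In this case the maximizer is unique.
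\end{corollary}

\begin{proof}
The equivalence of (a) and (b) follows from Theorem \ref{t:main}(iii),(iv). Since $\|v(0)\|\le\|S_Tv_0\|\le\|v_0\|$, (c) implies (b). If (a) and (b) hold, then \eqref{e:geod} gives $(v_0,v(0))=\|v_0\|^2$ for every maximizer. As $\|v(0)\|\le\|v_0\|$, we get (c).

In that case \eqref{e:W1} and \eqref{e:geod} yield $\|a(t)\|\ge\|a(0)\|-t\|v_0\|=(T-t)\|v_0\|$. The reverse inequality is contained in \eqref{e:reg}. So the maximizers form a convex set whose values at each time lie on a sphere of $H$. Such a set is a single point.
\end{proof}

\begin{remark}[Which requirement fails]
When $\J<TK_0$, \cite[Corollary 5.4]{V22} concludes that the generalized solution violates the initial condition or the equation, without deciding which. By Corollary \ref{c:levels}, the initial condition always fails.
\end{remark}

\section{Consistency and dissipative solutions}\label{s:diss}

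Following \cite{V22}, a \emph{strong solution} on $[0,T]$ is a function $u\in L^2(0,T;H)$ such that $(T-t)u\in H^1(0,T;H)$, $(T-t)L^*u$ is bounded, and
$$\p_tu+2P[L^*u.u]=0,\qquad u(0)=v_0 .$$
The next statement restates \cite[Theorem 3.8]{V22} in terms of $S_t$.

\begin{proposition}[Consistency]\label{p:cons}
Let $u$ be a strong solution with $I+2(T-t)L^*u\ge0$. Then $(T-t)u$ is the unique maximizer, and $S_tv_0=u(t)$ for $0\le t\le T$, where $u(T):=\lim_{t\uparrow T}u(t)$.
\end{proposition}

\begin{proof}
By Assumption \ref{a:c}, $\|u\|$ is constant. The path $a=(T-t)u$ is regular, and $\p_ta=-G_au$. Hence $\A(a)=\frac12\int g_a(u)\,dt=TK_0$ and $(v_0,a(0))-\A(a)=TK_0$. Now apply Theorem \ref{t:ex}, Corollary \ref{c:levels} and Theorem \ref{t:main}(i). The hypothesis is inherited by every shorter horizon.
\end{proof}

To pass beyond this time range we restart the scheme. For $h>0$ put
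$$u_h(t):=S_{t-kh}(S_h)^kv_0,\qquad kh\le t\le(k+1)h,\quad k=0,1,\dots$$
This curve is uniquely determined and continuous, and its norm is non-increasing. Suppose that $u$ is a strong solution with $\gamma I+2L^*u\ge0$ for a constant $\gamma$. By Proposition \ref{p:cons}, $u_h=u$ on the interval of existence of $u$ as soon as $h\gamma\le1$. For arbitrary data we have the following result.

\begin{theorem}[Dissipative solutions]\label{t:diss}
Let $v_0\in H$. Every sequence $h\to0$ has a subsequence along which $u_h(t)\rightharpoonup u(t)$ and $\frac12\|u_h(t)\|^2\to e(t)$ for all $t\ge0$. The limit $u$ is weakly continuous and $u(0)=v_0$. The function $e$ is non-increasing, $e(0)=K_0$, and $e\ge\frac12\|u\|^2$. Moreover,
\be\label{e:ev}
(u(t)-u(s),z)\ge\int_s^t\Big[(L^*z,u\otimes u)-\gamma\Big(e-\frac12\|u\|^2\Big)\Big]dr
\ee
whenever $0\le s<t$, $z\in\D$, $\gamma\ge0$ and $\gamma I+2L^*z\ge0$.

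Consequently, $u$ is a dissipative solution in the sense of Lions:
\be\label{e:lions}
\|u(t)-z(t)\|^2\le\mathrm e^{\Gamma(t)}\|v_0-z(0)\|^2-2\int_0^t\mathrm e^{\Gamma(t)-\Gamma(s)}(\p_tz+2L^*z.z,\,u-z)\,ds .
\ee
Here $z\in C^1([0,t];H)$ is any $\D$-valued function with $L^*z\in C([0,t];L^\infty)$, $\gamma\ge0$ is any continuous function with $\gamma I+2L^*z\ge0$, and $\Gamma(t)=\int_0^t\gamma$.
\end{theorem}

\begin{proof}
Let $s$ be a multiple of $h$, and let $\psi$ be a regular path on $[s,t]$. On each step, apply \eqref{e:sup} to the endpoints of $\psi$ and use Theorem \ref{t:main}(iii). Summing over the steps gives
\be\label{e:steps}
(u_h(s),\psi(s))-\A(\psi)\le(u_h(t),\psi(t))+\frac12\int_s^t\|u_h\|^2dr .
\ee
With constant $\psi$ we obtain $|(u_h(t)-u_h(s),z)|\le C_z(|t-s|+h)$ for $z\in\D$ and all $s,t$. The Arzel\`a--Ascoli and Helly theorems provide the subsequence and the stated properties of $u$ and $e$. In addition, $(u,z)$ is Lipschitz for $z\in\D$.

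For an arbitrary $s$, extend $\psi$ by a constant back to the preceding multiple of $h$. Passing to the limit in \eqref{e:steps}, we get
$$(u(s),\psi(s))-\A(\psi)\le(u(t),\psi(t))+(t-s)e(s).$$
Fix $b\in\theta\C$ with $\theta<1$, and $\xi\in\D$. The path $\psi(r)=b+(t-r)\xi$ is regular when $t-s$ is small. As $t\downarrow s$, we have $\A(\psi)/(t-s)\to\frac12(G_b^{-1}\xi,\xi)$. At each point of differentiability of $(u,b)$ it follows that
$$\frac d{ds}(u(s),b)\ge(u(s),\xi)-\frac12(G_b^{-1}\xi,\xi)-e(s).$$
As $\xi\to G_bu(s)$, the right-hand side tends to $\frac12g_b(u(s))-e(s)$. Integrating, we obtain \eqref{e:ev} with $z=b$ and $\gamma=1$. The general case follows by taking $b=z/\gamma'$ and letting $\gamma'\downarrow\gamma$.

Now let $z$ and $\gamma$ depend on time. Freezing them on the intervals of a fine partition, we deduce from \eqref{e:ev} that
$$(u(t),z(t))-(v_0,z(0))\ge\int_0^t\Big[(u,\p_tz)+(L^*z,u\otimes u)-\gamma\Big(e-\frac12\|u\|^2\Big)\Big]ds .$$
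Put $w=u-z$ and $\mathcal E=e-\frac12\|u\|^2+\frac12\|w\|^2=e-(u,z)+\frac12\|z\|^2$. By Assumption \ref{a:c},
$$(L^*z,u\otimes u)=(L^*z,w\otimes w)+2(L^*z.z,w)\ge-\frac\gamma2\|w\|^2+2(L^*z.z,w).$$
Since $e(t)\le e(0)$, we arrive at
$$\mathcal E(t)\le\mathcal E(0)+\int_0^t\big[\gamma\mathcal E-(\p_tz+2L^*z.z,w)\big]ds .$$
Gr\"onwall's lemma gives \eqref{e:lions}, because $\mathcal E\ge\frac12\|w\|^2$ with equality at $t=0$.
\end{proof}

\begin{remark}[Energy-variational solutions]
Inequality \eqref{e:ev} is the time-independent form of the one defining the energy-variational solutions of Eiter and Lasarzik \cite{EL22,ELS26}. They construct such solutions by a different time discretization. The new point here is that these solutions arise from the ballistic problem. We do not claim that the limit is independent of the subsequence.
\end{remark}

\section{Sharpness}\label{s:sharp}

\begin{exmp}[Regularity in time]\label{ex:b}
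For the Burgers equation on $\T=\mathbb R/\mathbb Z$ we have $P=I$ and $2L^*\zeta=\p_x\zeta$. Let $u(t,\cdot)$ be odd and $1$-periodic, with
$$u(t,x)=\min\Big\{\frac xt,\ \frac{1/2-x}{1-t}\Big\},\qquad0\le x\le\frac12,\quad0<t<1 .$$
This solution has constant energy and satisfies $-1/(1-t)\le\p_xu\le1/t$. Its limits $v_0=u(0)$ and $u(1)$ both have a jump. In particular, $u(1,x)=x$ for $|x|<\frac12$.

Let $T\le1$ and $a=(T-t)u$. The paths $a(\max\{t,\epsilon\})$ are regular, and they have action at most $TK_0$ by the computation in Proposition \ref{p:cons}. Letting $\epsilon\to0$, we see that $a$ is a maximizer, and it is unique by Corollary \ref{c:levels}. Thus $S_tv_0=u(t)$ for $t\le1$.

The explicit formula gives $\|a(t)-a(0)\|\ge c\sqrt t$ near $t=0$, and $\|u(t)-u(1)\|\ge c\sqrt{1-t}$ near $t=1$. So the exponent $1/2$ is optimal in \eqref{e:reg} and in Theorem \ref{t:main}(i),(iv). Moreover, $\p_xa$ is unbounded, and the supremum in \eqref{e:dual0} is not attained.
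\end{exmp}

\begin{theorem}[Non-uniqueness and optimality of the exponent]\label{t:sharp}
Let $\Omega=\T$ and $T=1$.
\begin{enumerate}
\item[(a)] There are $P$ and $L$ satisfying Assumption \ref{a:c} and the trace condition, and a datum for which there is a continuum of regular maximizers with distinct values at $t=0$.
\item[(b)] There are $P$ and $L$ satisfying the same conditions, and data $V^k\to V^0$ as $k\downarrow0$, such that
$$\frac{\|S_1V^k-S_1V^0\|}{\|V^k-V^0\|^\alpha}\to\infty\qquad\text{for every }\alpha>\frac14 .$$
\end{enumerate}
\end{theorem}

\begin{proof}
We identify $\T$ with $(0,1)$ and use the backward time $s=1-t$.

\emph{Step 1: imposing constraints.} Let $\ell:D(L^*)\to X$ be linear and continuous in the graph norm, with $\ell(\D)\subset L^\infty$. Add a component that is annihilated by $P$, and append to the matrix $2L^*\zeta$ the diagonal entry $-\ell(\zeta)$. This changes neither $H$, nor $\D$, nor the forms $g_\zeta$. It only adds the constraint $\ell(\zeta)\le1$ to the definition of $\C$.

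The choice $\ell(\zeta)=\epsilon\tr L^*\zeta$ enforces the trace condition, because a lower bound on the enlarged matrix bounds the trace of the old one from above. For small $\epsilon$, any given family of regular maximizers with uniformly bounded $L^*a$ stays admissible, and hence optimal. We may therefore ignore the trace condition in the rest of the proof.

\emph{Step 2: a criterion of optimality.} Let $a$ be regular and vanish at $s=0$, and let $z\in H^1(0,1;H)$. Suppose that $\p_sa=G_az$ and that, for almost every $s$, the point $a(s)$ maximizes over $\C$ the linear functional
\be\label{e:crit}
\zeta\mapsto(L^*\zeta,z\otimes z)+(\zeta,\p_sz).
\ee
Then $a$ is a maximizer for $v_0=z|_{s=1}$. Indeed, let $\psi$ be regular and vanish at $s=0$. Testing $\A(\psi)$ with $-z$ and integrating by parts, we get
$$(v_0,\psi|_{s=1})-\A(\psi)\le\int_0^1\Big[\frac12\|z\|^2+(L^*\psi,z\otimes z)+(\psi,\p_sz)\Big]ds,$$
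with equality for $\psi=a$.

\emph{Step 3: the operator.} Write $\zeta=(q,\omega_1,\omega_2,y)$ and $z=(p,w_1,w_2,\vartheta)$. Let $P$ replace the first component by its mean. For a small $\kappa>0$ put $\Lambda(x)=1/(4\kappa x^2)$, and define the symmetric matrix $L^*\zeta$ by its quadratic form:
$$(L^*\zeta.z)\cdot z=p\,(\omega_1w_2-\omega_2w_1-\vartheta\,\p_xy)+\Lambda\vartheta\,(yw_1-\omega_1\vartheta).$$
On the domain $\{y\in H^1(\T),\ \Lambda y\in X,\ \Lambda\omega_1\in X\}$ this operator is closed and densely defined, so it is the adjoint of a closed densely defined $L$. The space $\D$ is dense in $H$. For $z=\zeta\in\D$ the form reduces to $-qy\,\p_xy$ with constant $q$, and this has zero integral. Thus Assumption \ref{a:c} holds. Using Step 1 with $\ell=4\Lambda\omega_1$, we impose the constraint
\be\label{e:obst}
\omega_1(x)\le\kappa x^2 .
\ee

We look for $z=(1,w_1,w_2,0)$. Put $\omega=\omega_1+i\omega_2$ and $w=w_1+iw_2$. The equation $\p_sa=G_az$ becomes
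\be\label{e:sys}
\p_sq=1+\int_\T(\omega_1w_2-\omega_2w_1)\,dx,\qquad\p_s\omega=w+i\omega,\qquad\p_sy+\p_xy=\Lambda w_1y .
\ee
The functional \eqref{e:crit} is
$$\zeta\mapsto\int_\T\big[\omega_1(\p_sw_1+w_2)+\omega_2(\p_sw_2-w_1)\big]dx .$$
It therefore suffices to have $\p_sw_2=w_1$ and $\p_sw_1+w_2\ge0$, with equality wherever the path satisfies \eqref{e:obst} strictly.

\emph{Step 4: the maximizers.} For $s\le x$ let
$$w=\kappa(x+i)\mathrm e^{i(s-x)},\qquad\omega=sw .$$
Then $\p_sw=iw$ and $\p_s\omega=w+i\omega$. Moreover,
$$0\le\omega_1=\kappa s\big(x\cos(x-s)+\sin(x-s)\big)\le\kappa s(2x-s)\le\kappa x^2 .$$
For $s\ge x$ let
$$\omega=\kappa(x^2+i\phi),\qquad w=\kappa\big(\phi+i(\p_s\phi-x^2)\big),\qquad\phi=x\cosh(s-x)+(1+x^2)\sinh(s-x).$$
The two definitions agree at $s=x$. In the second region \eqref{e:obst} is an equality, and
$$\p_s\omega=w+i\omega,\qquad\p_sw_2=w_1,\qquad\p_sw_1+w_2=\kappa(2\p_s\phi-x^2)>0 .$$
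Define $q$ by \eqref{e:sys}, with $q=0$ at $s=0$.

Take a non-zero, non-negative $f\in C_c^\infty(\frac14,\frac12)$ and put
$$y(s,x)=f(r)\,x^{\frac14\cosh r}\exp\Big(\frac14\Big(x-\frac1x\Big)\sinh r\Big),\qquad r=s-x .$$
Differentiation at fixed $r$ gives $\p_sy+\p_xy=\phi y/(4x^2)$. This is the last equation in \eqref{e:sys}, since $s>x$ on the support of $y$. The function $y$ vanishes to infinite order at $x=0$, and it vanishes for $x\ge\frac34$ and for $s\le\frac14$. Hence it is smooth on $[0,1]\times\T$, and $\Lambda y$ is bounded. It is not identically zero at $s=1$.

Set $a^k=(q,\omega_1,\omega_2,ky)$ for $0\le k\le1$. The $4\times4$ block of $I+2L^*a^k$ has diagonal entries $1,1,1$ and $1-2\Lambda\omega_1\in[\frac12,1]$. Its non-zero off-diagonal entries are $\omega_1$, $-\omega_2$, $-k\p_xy$ and $k\Lambda y$. These are uniformly small if we choose first $\kappa$ and then $f$ small. Thus every $a^k$ is regular. By Step 2, every $a^k$ is a maximizer for the same datum $v_0=z|_{s=1}$. This proves (a).

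\emph{Step 5: coupling to a shock.} By \eqref{e:sys}, $\int_\T y\,dx$ is non-decreasing in $s$. Choose a constant vector $\eta=(0,0,0,N)$ with $(\eta,a^1|_{s=1})=1$. Then $0\le(\eta,a^k)\le k$ at all times, and $(\eta,a^k)=k$ at $s=1$.

Form the direct sum of the above problem with the Burgers equation, and call the Burgers component $\beta$. With $u$ from Example \ref{ex:b}, put
$$u^m(t,x)=m+\frac12\,u\Big(\frac{1+t}2,\,x-mt\Big).$$
This is a strong solution of the Burgers equation on $[0,1]$, with mean $m$ and $-1/(1-t)\le\p_xu^m\le1$. By Proposition \ref{p:cons}, $(1-t)u^m$ is a maximizer for the datum $u^m(0)=u^0(0)+m$.

Let $\lambda(k)=\mathrm e^{-2/k}$ and $\lambda(0)=0$. This function is convex and increasing on $[0,1]$. Use Step 1 with
$$\ell(\beta,\zeta)(x)=\frac{\int_\T\beta+\lambda'(x)(\eta,\zeta)}{1+x\lambda'(x)-\lambda(x)},$$
whose denominator is at least $1$ by convexity. This imposes the constraints
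\be\label{e:couple}
\int_\T\beta+\lambda(x)+\lambda'(x)\big((\eta,\zeta)-x\big)\le1\qquad\text{for all }x\in(0,1).
\ee
For $0\le k<1$ consider the path
$$A^k=\big((1-t)u^{1-\lambda(k)},\,a^k\big).$$
It is a maximizer of the uncoupled problem for the datum $Y^k=(u^{1-\lambda(k)}(0),v_0)$. It satisfies \eqref{e:couple}, since by convexity the left-hand side is at most $1-\lambda(k)+\lambda((\eta,a^k))\le1$. In particular, $A^0$ is a maximizer of the coupled problem for $V^0:=Y^0$.

For $k>0$, equality holds in \eqref{e:couple} at $t=0$ and $x=k$. Thus $A^k|_{t=0}$ maximizes the scalar product with $(1,\lambda'(k)\eta)$ over the set $\C$ of the coupled problem. It follows that $A^k$ is a maximizer of the coupled problem for the datum
$$V^k:=Y^k+\lambda(k)\big(1,\lambda'(k)\eta\big)=V^0+\lambda(k)\lambda'(k)\,(0,\eta).$$

By Theorem \ref{t:main}(i), the Burgers component of $S_1V^k$ is $u^{1-\lambda(k)}(1)$. On the interval $(\frac12-\lambda(k),\frac12)$ this function differs from $u^1(1)$ by at least $\frac12$. Consequently,
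$$\|S_1V^k-S_1V^0\|\ge\frac12\mathrm e^{-1/k},\qquad\|V^k-V^0\|=2\|\eta\|\,k^{-2}\mathrm e^{-4/k},$$
which proves (b).
\end{proof}

\section{Applications to conservative PDE}\label{s:app}

Assumption \ref{a:c} holds on the torus for the Burgers and incompressible Euler equations, and for all the examples of \cite[Section 6]{V22}. These are the ideal MHD, multidimensional Camassa--Holm, EPDiff, Euler-$\alpha$, KdV, Zakharov--Kuznetsov and template matching equations, and two models of elastic fluids.

Equations with a linear term are handled in \cite[Remark 5.6]{V22} by adding a constant component equal to $1$. That component is preserved by $S_T$. Indeed, if $z\in H$ and $L^*z=0$, then all multiples of $z$ lie in $\C$, and \eqref{e:weak} gives $(S_Tv_0,z)=(v_0,z)$.

\begin{corollary}
Theorems \ref{t:ex}, \ref{t:main} and \ref{t:diss} apply to each of these equations, for every datum in $H$ and every $T>0$.
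\end{corollary}

For the template matching equation, even the existence of a maximizer for discontinuous data is not covered by \cite{V22}. For the incompressible Euler equations, the refined estimate \eqref{e:stab} also gives a smoothing effect.

\begin{corollary}[Smoothing for the Euler equations]
For the incompressible Euler equations on $\T^d$, $d\ge2$, the map $S_T$ takes weakly convergent sequences in $H$ to strongly convergent ones. Moreover, $U=S_Tv_0$ satisfies
$$\|U(\cdot+\xi)-U\|^4\le\frac{32\,d}T\,\|v_0\|^2\,\|v_0(\cdot+\xi)-v_0\|\,|\xi|,\qquad\xi\in\mathbb R^d .$$
In particular, $U\in B^{1/4}_{2,\infty}$ for every $v_0\in H$, and $U\in B^{1/2}_{2,\infty}$ if $v_0\in H\cap H^1$.
\end{corollary}

\begin{proof}
Here $H$ consists of the divergence-free fields, and $2L^*\zeta=\nabla\zeta+(\nabla\zeta)^\top$. For $\zeta\in\C$, the matrix $I+2L^*\zeta$ is non-negative with trace $d$. Hence $|2L^*\zeta|^2\le d^2-d$ pointwise, and $\|\nabla\zeta\|^2=\frac12\|2L^*\zeta\|^2\le d^2$. Bounded subsets of $\Cb$ are therefore relatively compact in $H$, and the first claim follows from \eqref{e:stab}.

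For the second claim, apply \eqref{e:stab} to a maximizer $a$ and its translate, and use $\|a(0,\cdot+\xi)-a(0)\|\le d\,|\xi|$.
\end{proof}

\end{document}
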